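\documentclass{amsart}

\usepackage{amssymb,mathtools,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\scal}{Sc}
\DeclareMathOperator{\two}{II}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Normal curvature of tori: a short proof]{A short proof of the normal curvature bound\\ for tori of dimension at most $18$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Raffaelli: if $n\leq 18$, then every $n$-torus smoothly immersed in a closed Euclidean unit ball has a point where the mean of $\lvert\two(v,v)\rvert^2$ over unit tangent vectors is at least $3n/(n+2)$. A single rational function, independent of $n$, reduces the theorem to an estimate of scalar curvature by three nonnegative terms. We also show that the statement fails in all sufficiently high dimensions, so the question of Petrunin behind it has a negative answer in general.
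\end{abstract}
\maketitle

\section{Introduction}

Let $B^q$ be the closed unit ball in $\mathbb R^q$. For large $q$, Gromov found flat $n$-tori in $B^q$ all of whose geodesics have ambient curvature $\sqrt{3n/(n+2)}$ \cite[2.A]{gromov2023}. Petrunin~\cite{petrunin2024} proved that no immersed $n$-torus in $B^q$ has smaller maximal normal curvature.

His argument works with an average. Write $\two$ for the second fundamental form, and $\kappa(p)$ for the mean of $\lvert\two(v,v)\rvert^2$ over the unit sphere of $T_pT^n$. He obtained $\max\kappa\geq 3n/(n+2)$ for $n\leq4$, and also for tori with normal curvatures at most $2$, and he asked about the general case.

\begin{question}[{\cite[Q.~1.3]{petrunin2024}}]\label{q:petrunin}
Does $\max\kappa\geq 3n/(n+2)$ hold for all smooth immersions $T^n\looparrowright B^q$?
\end{question}

Our purpose is to give a simpler proof of the following answer, due to Raffaelli.

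\begin{theorem}[{\cite[Thm.~1.2]{raffaelli2026}}]\label{thm:main}
If $1\leq n\leq18$, then every smooth immersion $T^n\looparrowright B^q$ has a point $p$ with $\kappa(p)\geq 3n/(n+2)$.
\end{theorem}

The proof occupies section~\ref{sec:proof}. The plan of making the scalar curvature positive by a radial conformal change is Petrunin's. From Raffaelli we take the idea of varying the radial profile and of writing its derivative as a multiple of $1/(1+f)$. The conditions we impose on $f$ are equivalent to his.

The simplification lies in the choice of $f$. We take it equal to $1$ at the center of the ball, so that $1-f^2$ is divisible by the squared length of the position vector $X$. The estimate for the scalar curvature then splits into a square, a multiple of $\lvert X^\perp\rvert^2$, and a multiple of $\lvert X^\top\rvert^2$. For our $f$, the first coefficient is visibly nonnegative, and the sign of the second comes down to $(1-5y)^2\geq0$. This replaces the analysis in~\cite{raffaelli2026} of a dimension-dependent family of profiles and of a quartic polynomial. One function serves for all $2\leq n\leq18$, so Petrunin's theorem for $n\leq4$ is not needed either. As in the earlier proofs, $T^n$ may be replaced by any closed manifold that carries no metric of positive scalar curvature.

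Raffaelli showed that the conditions on $f$ cannot be met when $n\geq19$ \cite[Prop.~3.1]{raffaelli2026}, and left Question~\ref{q:petrunin} open in that range. In section~\ref{sec:high}, which plays no part in the proof of Theorem~\ref{thm:main}, we construct counterexamples for all large $n$. Some bound on the dimension is therefore necessary. We do not determine the first dimension in which the inequality fails.

For the wider subject of immersions with small normal curvature, see Gromov's lectures~\cite{gromov2025} and the papers of Chodosh--Li~\cite{chodosh2026} and Chow--Wan~\cite{chow2026}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use two standard facts. First, $T^n$ has no metric of positive scalar curvature~\cite[Cor.~A]{gromov1980}. Second, in dimension $n\geq2$ the scalar curvatures of $g$ and $\widehat g=e^{2\omega}g$ are related by
\begin{equation}\label{eq:conformal}
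e^{2\omega}\widehat{\scal}=\scal-2(n-1)\Delta\omega-(n-1)(n-2)\lvert\nabla\omega\rvert^2,
\end{equation}
where $\Delta=\dv\nabla$; see \cite[Thm.~1.159]{besse1987}.

Let $X$ be the immersion, $g$ the induced metric, and $H=\tr\two$. Split $X=X^\top+X^\perp$ into tangential and normal parts, so that
\begin{equation*}
\nabla\lvert X\rvert^2=2X^\top,\qquad \dv X^\top=n+\langle H,X^\perp\rangle.
\end{equation*}
If $n=1$, then at a maximum of $\lvert X\rvert$ we have $1+\langle H,X^\perp\rangle\leq0$, whence $\kappa=\lvert H\rvert^2\geq1$. So let $2\leq n\leq18$, and assume that $\kappa<3n/(n+2)$ everywhere.

The mean of $v_iv_jv_kv_l$ over the unit sphere is $(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/(n(n+2))$. This gives Petrunin's identity
\begin{equation}\label{eq:average}
n(n+2)\kappa=\lvert H\rvert^2+2\lvert\two\rvert^2,
\end{equation}
and so, by the Gauss equation and our assumption,
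\begin{equation}\label{eq:gauss}
\scal=\lvert H\rvert^2-\lvert\two\rvert^2>\tfrac32\bigl(\lvert H\rvert^2-n^2\bigr).
\end{equation}

For $0\leq y\leq1$, put
\begin{equation*}
f(y)=\frac{y(13+5y)}{7+11y}.
\end{equation*}
Multiplying $1-f=(1-y)(7+5y)/(7+11y)$ by $1+f=(7+24y+5y^2)/(7+11y)$ gives
\begin{equation}\label{eq:a}
1-f^2=(1-y)(1+a),\qquad\text{where}\quad a=\frac{y(49+34y+25y^2)}{(7+11y)^2}\geq0.
\end{equation}
Moreover $f'=(91+70y+55y^2)/(7+11y)^2>0$, and
\begin{equation}\label{eq:square}
a+\frac29f'-\frac{26}{63}=\frac{y\bigl(1-\frac{26}{7}y+25y^2\bigr)}{(7+11y)^2}\geq\frac{y(1-5y)^2}{(7+11y)^2}\geq0.
\end{equation}

Now evaluate $f$, $f'$ and $a$ at $y=1-\lvert X\rvert^2$, and set
\begin{equation*}
\omega=\frac{3n}{4(n-1)}\int_0^{y}\frac{dt}{1+f(t)},\qquad\text{so that}\quad\nabla\omega=-\frac{3n}{2(n-1)}\,\frac{X^\top}{1+f}.
\end{equation*}
By \eqref{eq:conformal},
\begin{equation*}
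e^{2\omega}\widehat{\scal}=\scal+3n\,\frac{n+\langle H,X^\perp\rangle}{1+f}+\left(6nf'-\frac{9n^2(n-2)}{4(n-1)}\right)\frac{\lvert X^\top\rvert^2}{(1+f)^2}.
\end{equation*}
Insert \eqref{eq:gauss}, complete the square in $H$, and use \eqref{eq:a} in the form $1-f^2=(1+a)(\lvert X^\perp\rvert^2+\lvert X^\top\rvert^2)$:
\begin{align*}
&\frac{2(1+f)^2}{3n^2}\,e^{2\omega}\widehat{\scal}\\
&\quad>\left\lvert\frac{1+f}{n}H+X^\perp\right\rvert^2+1-f^2-\lvert X^\perp\rvert^2+\left(\frac4nf'-\frac{3(n-2)}{2(n-1)}\right)\lvert X^\top\rvert^2\\
&\quad=\left\lvert\frac{1+f}{n}H+X^\perp\right\rvert^2+a\lvert X^\perp\rvert^2+\left(a+\frac4nf'-\frac{n-4}{2(n-1)}\right)\lvert X^\top\rvert^2.
\end{align*}
All three terms are nonnegative, because $n\leq18$ and \eqref{eq:square} give
\begin{equation*}
a+\frac4nf'\geq a+\frac29f'\geq\frac{26}{63}>\frac7{17}\geq\frac{n-4}{2(n-1)}.
\end{equation*}
Thus $\widehat g$ is a metric of positive scalar curvature on $T^n$, which is impossible. \qed

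\section{Failure in high dimensions}\label{sec:high}

We now show that the dimension bound in Theorem~\ref{thm:main} cannot simply be dropped.

\begin{proposition}\label{prop:high}
For every sufficiently large $n$, there are $q$ and a smooth immersion $T^n\looparrowright B^q$ with $\kappa<3n/(n+2)$ at every point.
\end{proposition}

For an immersion $X$, write $Q_X=\lvert H\rvert^2+2\lvert\two\rvert^2$. By \eqref{eq:average}, the goal is $Q_X<3n^2$. We will warp a Clifford torus of large dimension over a fixed base, which the next lemma supplies. Its proof exponentiates a Morse function whose critical points have been moved into a prescribed ball, a device familiar from the construction of Carleman weights~\cite{fursikov1996}.

\begin{lemma}\label{lem:base}
Let $d=50$. There are a smooth immersion $Z\colon T^d\to\mathbb R^N$ and a smooth function $w$ on $T^d$ such that $0<w<e^{-\lvert Z\rvert^2/4}$ and, in the induced metric,
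\begin{equation}\label{eq:sub}
4\Delta w>(Q_Z-6d-12\log w)\,w.
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth map $Z_0\colon T^d\to\mathbb R^{d+1}$ that takes a closed disk $D\subset T^d$ diffeomorphically onto the upper hemisphere of radius $5$ about the origin. Let $E$ be any Euclidean immersion of $T^d$, and let $\chi$ be a smooth function with zero set $D$. Then $Z=(Z_0,\chi E,\chi)$ is an immersion that parametrizes the hemisphere on $D$. If $5z$ denotes the height function there, then on $D$
\begin{equation*}
Q_Z=\frac{d(d+2)}{25}=104,\qquad\Delta z=-2z,\qquad\lvert\nabla z\rvert^2=\frac{1-z^2}{25}.
\end{equation*}

Define the $C^2$ function $w_1$ to be $e^{-7}z^3$ on $D$ and $0$ elsewhere. Note that $w_1<e^{-\lvert Z\rvert^2/4}$ on $T^d$, since $7>25/4$. In the interior of $D$, with $\zeta=z^{-2}$, we have
\begin{equation*}
\frac{4\Delta w_1}{w_1}-(Q_Z-6d-12\log w_1)=88+\frac{24}{25}(\zeta-1)-18\log\zeta.
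\end{equation*}
This is positive because $\log\zeta\leq\log20-1+\zeta/20<2+\zeta/20$. So $w_1$ satisfies \eqref{eq:sub} wherever it is positive.

Let $K\subset D$ be the cap $\{z\geq1/2\}$, and take a Morse function $h<0$ on $T^d$. After composing $h$ with a diffeomorphism, we may assume that its finitely many critical points lie in the interior of $K$. Put $w_2=e^{\lambda h}$. Outside $K$, the quantity $\Delta w_2/w_2=\lambda^2\lvert\nabla h\rvert^2+\lambda\Delta h$ grows uniformly like $\lambda^2$, whereas $\log w_2=O(\lambda)$. Hence $w_2$ satisfies \eqref{eq:sub} outside $K$ for large $\lambda$.

Set $w=w_1+w_2$. Outside $K$, this function satisfies \eqref{eq:sub}: where $w_1>0$, add the two inequalities and use $\log w_i\leq\log w$; elsewhere, $w_1=\Delta w_1=0$. As $\lambda\to\infty$, we have $w\to w_1$ in $C^2(T^d)$. So, for large $\lambda$, inequality \eqref{eq:sub} also holds on the compact set $K$, and $w<e^{-\lvert Z\rvert^2/4}$ everywhere. All these inequalities are strict, so they survive a $C^2$-small smoothing of $w$.
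\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:high}}]
With $Z$ and $w$ as in Lemma~\ref{lem:base}, the function $u=-2\log w$ satisfies
\begin{equation}\label{eq:u}
2u>\lvert Z\rvert^2,\qquad Q_Z+2\Delta u-\lvert\nabla u\rvert^2+6u-6d<0.
\end{equation}
Let $k=n-d$, and let $Y\colon T^k\to\mathbb R^{2k}$ be the product of $k$ circles of radius $1/\sqrt k$. It lies in the unit sphere, where its second fundamental form $\two_0$ is trace-free with $\lvert\two_0\rvert^2=k^2-k$. Put $r=1-u/k$ and define, on $T^d\times T^k$,
\begin{equation*}
X(p,\theta)=\bigl(Z(p)/\sqrt k,\ r(p)Y(\theta)\bigr).
\end{equation*}
For large $k$ we have $r>0$, so $X$ is an immersion, and \eqref{eq:u} gives
\begin{equation*}
\lvert X\rvert^2=1-\frac{2u-\lvert Z\rvert^2}{k}+\frac{u^2}{k^2}<1.
\end{equation*}

To compute $Q_X$ at $(p,\theta)$, view the profile $\Gamma=(Z/\sqrt k,r)$ as an immersion of $T^d$ into $\mathbb R^N\oplus\mathbb RY(\theta)$. Let $\xi$ be the component of $Y(\theta)$ normal to $\Gamma$. Then $\lvert\xi\rvert^2=1-\lvert\nabla r\rvert_\Gamma^2$ and $\langle H_\Gamma,\xi\rangle=\Delta_\Gamma r$. The two factors are orthogonal, and the mixed part of $\two_X$ vanishes. On the first factor $\two_X=\two_\Gamma$. For vectors $v,v'\in\mathbb R^{2k}$ tangent to the second,
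\begin{equation*}
\two_X(v,v')=\frac{\two_0(v,v')-\langle v,v'\rangle\,\xi}{r},
\end{equation*}
and the values of $\two_0$ are orthogonal to $\mathbb R^N\oplus\mathbb RY(\theta)$. Therefore
\begin{equation*}
H_X=H_\Gamma-\frac kr\,\xi,\qquad\lvert\two_X\rvert^2=\lvert\two_\Gamma\rvert^2+\frac{k^2-k+k\lvert\xi\rvert^2}{r^2},
\end{equation*}
and hence
\begin{equation*}
Q_X=Q_\Gamma-\frac{2k\Delta_\Gamma r}{r}+\frac{3k^2-k(k+2)\lvert\nabla r\rvert_\Gamma^2}{r^2}.
\end{equation*}

Up to a translation, $\sqrt k\,\Gamma$ is the immersion $(Z,-u/\sqrt k)$, which tends smoothly to $(Z,0)$ as $k\to\infty$. Thus, uniformly on $T^d$,
\begin{equation*}
Q_\Gamma=kQ_Z+o(k),\qquad\Delta_\Gamma r=-\Delta u+o(1),\qquad k\lvert\nabla r\rvert_\Gamma^2=\lvert\nabla u\rvert^2+o(1).
\end{equation*}
Since $3k^2/r^2=3k^2+6ku+O(1)$ and $3n^2=3k^2+6dk+O(1)$, we conclude that
\begin{equation*}
Q_X-3n^2=k\bigl(Q_Z+2\Delta u-\lvert\nabla u\rvert^2+6u-6d\bigr)+o(k).
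\end{equation*}
By \eqref{eq:u} and compactness, this is negative everywhere once $k$ is large.
\end{proof}

\end{document}
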